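\documentclass[11pt]{article}
\usepackage[left=1.25in,right=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{main}{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\G}{\mathbb{G}}
\newcommand{\hG}{\hat{\mathbb{G}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\hF}{\widehat{\mathcal{F}}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\hp}{\hat{\varphi}}
\newcommand{\HS}{\mathrm{HS}}

\begin{document}

\title{Minimizers of Uncertainty Principles for Kac Algebras:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the theorem of Liu and Wu that the
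entropic and the support uncertainty principles on a unimodular Kac algebra
become equalities exactly at the bi-shifts of biprojections. The proof rests on
one Hilbert--Schmidt norm, the operator monotonicity of the logarithm and the
equality case of the Cauchy--Schwarz inequality. Hardy's uncertainty principle
follows from the same Hilbert--Schmidt norm.
\end{abstract}

\section{Introduction}

The uncertainty principle of Hirschman \cite{Hirsch} and Beckner \cite{Beck}
measures concentration by entropy, and that of Donoho and Stark \cite{DoSt}
measures it by the size of the support. Their equality cases were determined by
\"Ozaydin and Przebinda \cite{OzPr} for abelian groups, and by Jiang, Liu and Wu
\cite{JLW} for finite index subfactors, where bi-shifts of biprojections first
appeared. For unimodular Kac algebras, the inequalities are due to Crann and
Kalantar \cite{CrKa} and the equality cases to Liu and Wu \cite{LW}. The
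Donoho--Stark and Hardy principles were later extended to locally compact quantum
groups in \cite{JLW18}; see \cite{WY} for a recent use of bi-shifts in that setting.

In this paper, we prove both main theorems of \cite{LW} under their original
hypotheses. The notation is explained in Sections \ref{prelim} and \ref{results}.

\begin{main}[Propositions \ref{min} and \ref{easy}, Theorem \ref{structure}]\label{main1}
Suppose $\G$ is a unimodular Kac algebra and $0\neq w\in L^1(\G)\cap L^2(\G)$.
Then each of these conditions implies the other three:
\begin{itemize}
\item[(1)] $H(|w|^2)+H(|\F(w)|^2)=-4\|w\|_2^2\log\|w\|_2$;
\item[(2)] $\cS(w)\cS(\F(w))=1$;
\item[(3)] $w$ is an extremal bi-partial isometry;
\item[(4)] $w$ is a bi-shift of a biprojection.
\end{itemize}
\end{main}

\begin{main}[Hardy's uncertainty principle, Theorem \ref{hardy}]\label{main2}
Suppose $w$ satisfies these conditions and $C,C'>0$. Then every
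$x\in L^1(\G)\cap L^\infty(\G)$ with $|x|\leq C|w|$ and $|\F(x)|\leq C'|\F(w)|$
lies in $\mathbb{C}w$.
\end{main}

The argument of \cite{LW} has three substantial steps, and we replace each of them.

First, condition (1) is treated there with the noncommutative Hausdorff--Young
inequality, an analytic function on a strip, and the proof of
\cite[Theorem 6.4]{JLW}. We consider instead the operator
$T\xi=\F(|w^*|\xi)\,|\F(w)|$. When $\|w\|_2=1$, its Hilbert--Schmidt norm is $1$,
and the sum of the two entropies is at least $-2\log\|T\|$. So (1) forces $T$ to
have rank one, which gives (2). No interpolation or complex analysis is needed.

Second, the biprojection is constructed there from a formula for the product of
two convolutions. This requires an operator-valued Cauchy--Schwarz inequality, the
antipode and Young's inequality, and the converse requires an estimate for the
range of a convolution. We apply the ordinary Cauchy--Schwarz inequality in
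$L^2(\G)\otimes L^2(\G)$ to get the identity \eqref{key}, which yields the
biprojection and both of its shifts.

Third, Hardy's principle is deduced there from the structure theorem, by taking
products and convolutions until a biprojection is reached. Here it is a dimension
count which does not involve biprojections.

Several ingredients come from earlier work. Frank and Lieb \cite{FL} reduced
entropic inequalities to a Hilbert--Schmidt norm by the Gibbs principle and the
Golden--Thompson inequality, and Rumin \cite{Ru} discussed equality in that method.
The closest precedent for our first step is \cite{CrKa}, which carries the method
to Kac algebras. Lemma \ref{kernel} is the kernel computation of that paper with
one factor moved from the left to the right, after which the Kraus decomposition
used there is unnecessary. In place of Gibbs and Golden--Thompson we use
\eqref{segal}, a form of Segal's inequality $\|e^{X+Y}\|\leq\|e^Xe^Y\|$. Bounding a
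dimension by the Hilbert--Schmidt norm of a product of projections is classical
\cite{AB}. The chain \eqref{chain} is taken from \cite{LW}, and the plan of finding
the shifts as the range projections of $w$ and $\F(w)$ from \cite{JLW,LW}. The
relation \eqref{shift} is the one by which Kasprzak \cite{Kas} defines shifts of
group-like projections, and the remark that its first leg is a projection once it
is self-adjoint is also in \cite{Kas}. All of these steps are proved below. From
the theory of Kac algebras we quote only the basic facts in Section \ref{prelim}.

\section{Preliminaries}\label{prelim}

Let $\M$ be a von Neumann algebra with a normal semifinite faithful trace
$\varphi$. We use the associated spaces $L^1$, $L^2$ and $L^\infty=\M$, and the
inner product $\langle x,y\rangle=\varphi(y^*x)$. The space $L^1$ is identified
with $\M_*$ by $(x\varphi)(z)=\varphi(zx)$. The $L^2$ space of a tensor product of
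traces is the tensor product of the $L^2$ spaces.

For $x\in L^2$, we write $\cR(x)$ for the range projection and put
\[
\cS(x)=\varphi(\cR(x))=\varphi(\cR(|x|)),\qquad
H(|x|^2)=-\varphi(|x|^2\log|x|^2).
\]
The polar decomposition gives $H(|x|^2)=H(|x^*|^2)$. The entropy is finite when
$|x|^2\log|x|^2\in L^1$. Since the right side of condition (1) is a real number,
both entropies are finite whenever (1) holds.

A unimodular Kac algebra $\G=(\M,\Delta,\varphi)$ is a locally compact quantum
group whose left and right Haar weights are one and the same trace $\varphi$. Its
dual $\hG=(\hat{\M},\hat{\Delta},\hp)$ is again a unimodular Kac algebra, and its
multiplicative unitary $W$ belongs to $\M\overline{\otimes}\hat{\M}$. The Fourier
transforms of $\G$ and $\hG$ are
\[
\F(x)=(x\varphi\otimes\iota)(W),\quad x\in L^1(\G),\qquad
\hF(y)=(\iota\otimes y\hp)(W^*),\quad y\in L^1(\hG).
\]
For $x,y\in L^1(\G)$, the convolution $x*y\in L^1(\G)$ is determined by
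\begin{equation}\label{conv}
\varphi(z(x*y))=(\varphi\otimes\varphi)(\Delta(z)(x\otimes y)),\qquad z\in\M.
\end{equation}

The following standard facts \cite{ES,KV,KV03} hold for $\G$, and equally for $\hG$.
\begin{itemize}
\item[(F1)] The map $\F:L^1(\G)\to L^\infty(\hG)$ is an injective contraction and
$\F(x*y)=\F(x)\F(y)$. The subspace $L^1(\G)\cap L^2(\G)$ is a left ideal for the
convolution.
\item[(F2)] (Plancherel theorem.) The restrictions of $\F$ and $\hF$ to
$L^1\cap L^2$ extend to mutually inverse unitaries between $L^2(\G)$ and
$L^2(\hG)$. We keep the same symbols for the extensions.
\item[(F3)] (Right invariance of $\varphi$, polarized.) For
$x,x',y\in L^2(\G)\cap L^\infty(\G)$,
\[
\langle\Delta(x)(1\otimes y),\Delta(x')(1\otimes y)\rangle
=\langle x,x'\rangle\,\|y\|_2^2 .
\]
Taking adjoints, we also have $\|(1\otimes y)\Delta(x)\|_2=\|x\|_2\|y\|_2$.
\item[(F4)] The antipode $\hat R$ is a $\hp$-preserving $*$-antiautomorphism of
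$\hat{\M}$, and $\F(x^*)=\hat R(\F(x))^*$ for $x\in L^1(\G)$.
\end{itemize}
The last fact is needed only for Main Theorem \ref{main2}.

We also recall that $\log X\leq\log Y$ for bounded invertible operators
$0\leq X\leq Y$. This follows from
$\log X=\int_0^\infty((1+t)^{-1}-(X+t)^{-1})\,dt$, as inversion reverses the order.

\section{Main Results}\label{results}

Throughout this section, $\G$ is a unimodular Kac algebra. For $c\in\M$ and
$d\in\hat{\M}$, let $\ell(c)$ be left multiplication by $c$ on $L^2(\G)$, and let
$r(d)$ be right multiplication by $d$ on $L^2(\hG)$. For $a\in L^2(\G)$ and
$b\in L^2(\hG)$, define
\[
T_{a,b}:L^2(\G)\to L^2(\hG),\qquad T_{a,b}\,\xi=\F(a\xi)\,b .
\]
This operator is bounded, because $\|\F(a\xi)\|_\infty\leq\|a\|_2\|\xi\|_2$. It
equals $r(b)\F\ell(a)$ when $a$ and $b$ are bounded, and in general
\begin{equation}\label{module}
T_{ac,bd}=r(d)\,T_{a,b}\,\ell(c).
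\end{equation}

\begin{lemma}\label{kernel}
The Hilbert--Schmidt norm of $T_{a,b}$ is $\|T_{a,b}\|_{\HS}=\|a\|_2\|b\|_2$.
\end{lemma}
\begin{proof}
For $\xi\in L^2(\G)$ and $\eta\in L^2(\hG)$, the definition of $\F$ gives
\[
\langle T_{a,b}\,\xi,\eta\rangle
=(\varphi\otimes\hp)(W(a\xi\otimes b\eta^*))
=\langle W(a\otimes b),\xi^*\otimes\eta\rangle .
\]
If $\xi$ and $\eta$ run through orthonormal bases, so does $\xi^*\otimes\eta$.
Hence $\|T_{a,b}\|_{\HS}=\|W(a\otimes b)\|_2$, and $W$ is unitary.
\end{proof}

The Hirschman--Beckner inequality will be used in the following sharper form.

\begin{proposition}\label{HB}
Suppose $w\in L^1(\G)\cap L^2(\G)$, $\|w\|_2=1$, and the two entropies below are
finite. Put $a=|w^*|$ and $b=|\F(w)|$. Then
\[
H(|w|^2)+H(|\F(w)|^2)\geq-2\log\|T_{a,b}\|\geq-2\log\|T_{a,b}\|_{\HS}=0 .
\]
\end{proposition}
\begin{proof}
By Lemma \ref{kernel}, only the first inequality needs proof. Note that $b$ is
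bounded. Let $a_n=\min(a,n)$ and $\varepsilon>0$, and consider the positive
invertible operators $A=\ell(a_n)+\varepsilon$ and $D=\F^{-1}r(b)\F+\varepsilon$ on
$L^2(\G)$. From $AD^2A\leq\|DA\|^2$ we get $D^2\leq\|DA\|^2A^{-2}$. Taking
logarithms,
\begin{equation}\label{segal}
\log A+\log D\leq\log\|DA\| .
\end{equation}
Evaluated at the unit vector $w$, this reads
\[
\varphi(a^2\log(a_n+\varepsilon))+\hp(b^2\log(b+\varepsilon))\leq\log\|DA\| .
\]
As $\varepsilon\to0$, we have $\|DA\|\to\|T_{a_n,b}\|$. This limit is at most
$\|T_{a,b}\|$ by \eqref{module}, since $a_n=ac$ for a contraction $c$. Letting
$\varepsilon\to0$ and then $n\to\infty$, we obtain by monotone convergence
\[
\varphi(a^2\log a)+\hp(b^2\log b)\leq\log\|T_{a,b}\| .
\]
It remains to multiply by $-2$.
\end{proof}

\begin{definition}
An element $x$ of $L^1\cap L^2$, on $\G$ or on $\hG$, is called extremal when the
operator norm of its Fourier transform equals $\|x\|_1$. We call $x\neq0$ an
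extremal bi-partial isometry when $x$ and $\F(x)$ are both extremal and are both
multiples of partial isometries.
\end{definition}

\begin{proposition}\label{min}
Suppose $0\neq w\in L^1(\G)\cap L^2(\G)$. Then
\begin{equation}\label{DS}
\cS(w)\cS(\F(w))\geq1,
\end{equation}
and conditions (1), (2), (3) of Main Theorem \ref{main1} are equivalent.
\end{proposition}
\begin{proof}
All the assertions are invariant under scaling, so we take $\|w\|_2=1$. Put
$v=\F(w)$. If $\cS(w)$ and $\cS(v)$ are finite, as they are under (2) or (3), then
\begin{equation}\label{chain}
\|v\|_\infty\leq\|w\|_1\leq\cS(w)^{1/2}\|w\|_2=\cS(w)^{1/2}\|v\|_2
\leq\cS(w)^{1/2}\cS(v)^{1/2}\|v\|_\infty .
\end{equation}
This proves \eqref{DS}, which is trivial when a factor is infinite.

``(2)$\Leftrightarrow$(3)''. Condition (2) says that the three inequalities in
\eqref{chain} are equalities. For the first, this means that $w$ is extremal. The
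second is the Cauchy--Schwarz inequality for $\langle|w|,\cR(|w|)\rangle$, and the
third comes from $|v|^2\leq\|v\|_\infty^2\cR(|v|)$. These two are equalities
exactly when $|w|$ and $|v|$ are multiples of projections. Finally, if (2) holds,
then $v\in L^1(\hG)\cap L^2(\hG)$ satisfies (2) on $\hG$, so $v$ is extremal too.

``(2)$\Rightarrow$(1)''. We have just seen that $|w|^2=\cR(|w|)/\cS(w)$. Hence
$H(|w|^2)=\log\cS(w)$, and likewise $H(|v|^2)=\log\cS(v)$. The sum is $0$.

``(1)$\Rightarrow$(2)''. Let $a=|w^*|$ and $b=|v|$. Proposition \ref{HB} gives
$\|T_{a,b}\|=\|T_{a,b}\|_{\HS}$, so $T_{a,b}$ has rank one. Let $p_n$ and $q_n$ be
the spectral projections of $a$ and $b$ for $[1/n,\infty)$. They have the form $ac$
and $bd$ with $c,d$ bounded. By \eqref{module}, the contraction
$T_{p_n,q_n}=r(q_n)\F\ell(p_n)$ has rank at most one. Therefore
\[
\varphi(p_n)\hp(q_n)=\|T_{p_n,q_n}\|_{\HS}^2\leq1 .
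\]
Letting $n\to\infty$ gives $\cS(w)\cS(v)\leq1$, and (2) follows from \eqref{DS}.
\end{proof}

We now turn to condition (4). A biprojection is a nonzero projection $B\in L^1(\G)$
such that $\F(B)=c\widetilde B$ for a scalar $c$ and a projection $\widetilde B$.
In that case $B*B=cB$ by (F1), and \eqref{conv} with $z=1$ gives $c=\varphi(B)$.
By (F2),
\begin{equation}\label{bip}
\hF(\widetilde B)=\varphi(B)^{-1}B,\qquad \hp(\widetilde B)=\varphi(B)^{-1}.
\end{equation}
In particular, $\widetilde B$ is a biprojection of $\hG$.

\begin{definition}[\cite{LW}]\label{bishift}
A right shift of a biprojection $B$ is a projection $P$ with
$\varphi(P)=\varphi(B)$ and $B*P=\varphi(B)P$. A bi-shift of $B$ is a nonzero
element of the form
\[
\hF(Q)*(Py),
\]
where $P$ is a right shift of $B$, $Q$ is a right shift of $\widetilde B$ in $\hG$,
and $y\in\M$.
\end{definition}

By (F1) for $\hG$ and \eqref{bip}, any projection $Q\in L^1(\hG)$ satisfies
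\begin{equation}\label{dualshift}
\widetilde B*Q=\hp(\widetilde B)Q\quad\Longleftrightarrow\quad B\hF(Q)=\hF(Q).
\end{equation}
So both factors of the convolution in Definition \ref{bishift} belong to
$L^1(\G)\cap L^\infty(\G)$, and every bi-shift lies in $L^1(\G)\cap L^2(\G)$.

\begin{proposition}\label{easy}
Every bi-shift $w$ of a biprojection satisfies $\cS(w)\cS(\F(w))=1$.
\end{proposition}
\begin{proof}
Write $w=\hF(Q)*(Py)$ as in Definition \ref{bishift}. Then $\F(w)=Q\F(Py)$, so
$\cR(\F(w))\leq Q$. By \eqref{conv},
\[
\|\Delta(1-P)(B\otimes P)\|_2^2=\varphi((1-P)(B*P))=0 .
\]
Since $\hF(Q)=B\hF(Q)$, it follows that for all $z\in\M$,
\[
\varphi(z(1-P)w)
=(\varphi\otimes\varphi)\big(\Delta(z)\Delta(1-P)(B\otimes P)(\hF(Q)\otimes y)\big)=0 .
\]
Thus $\cR(w)\leq P$, and
$\cS(w)\cS(\F(w))\leq\varphi(P)\hp(Q)=\varphi(B)\hp(\widetilde B)=1$. The reverse
inequality is \eqref{DS}.
\end{proof}

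\begin{theorem}\label{structure}
If $w\in L^1(\G)\cap L^2(\G)$ and $\cS(w)\cS(\F(w))=1$, then $w$ is a bi-shift of
a biprojection.
\end{theorem}
\begin{proof}
A nonzero multiple of a bi-shift is a bi-shift, so by Proposition \ref{min} we may
assume that $w$ is a partial isometry. Put
\[
P=ww^*,\qquad Q=\cR(\F(w)),\qquad s=\varphi(P),\qquad u=s\hF(Q),\qquad B=uu^*.
\]
Then $\hp(Q)=1/s$, the element $u$ is bounded, and $\|u\|_2^2=\|w\|_2^2=s$.
We claim that
\begin{equation}\label{key}
(1\otimes P)\Delta(w)=u\otimes w=\Delta(w)(1\otimes w^*w).
\end{equation}
Let $X$ be either of the two outer terms. By (F3), $\|X\|_2=s=\|u\otimes w\|_2$.
For $x\in L^1(\G)\cap L^2(\G)$, the relations $Pw=w=ww^*w$ and the trace property
give
\[
\langle x\otimes w,X\rangle
=(\varphi\otimes\varphi)(\Delta(w^*)(x\otimes w))
=\langle x*w,w\rangle
=\langle\F(x)\F(w),\F(w)\rangle .
\]
As $\F(w)$ is bounded, the first and last expressions are continuous in
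$x\in L^2(\G)$. We may therefore take $x=u$, which gives
$\langle u\otimes w,X\rangle=s\langle Q\F(w),\F(w)\rangle=s^2$. Hence
$\|X-u\otimes w\|_2=0$, as claimed.

Using both halves of \eqref{key}, we find
\begin{equation}\label{shift}
(1\otimes P)\Delta(P)=(u\otimes w)\Delta(w^*)
=(u\otimes w)(1\otimes w^*w)\Delta(w^*)
=(u\otimes w)(u\otimes w)^*=B\otimes P .
\end{equation}
A self-adjoint product of two projections is a projection. So $B$ is a projection,
$Bu=u$, and $\varphi(B)=\|u\|_2^2=s$. By the adjoint of \eqref{shift} and (F3), we
have for all $z\in\M$,
\begin{align*}
\varphi(z(B*P))&=\langle\Delta(z)(B\otimes P),B\otimes P\rangle\\
&=\langle\Delta(zP)(1\otimes P),\Delta(P)(1\otimes P)\rangle=s\varphi(zP).
\end{align*}
That is, $B*P=sP$.

Next we check that $B$ is a biprojection. Let $E=\cR(\F(P))$. From
$\F(B)\F(P)=s\F(P)$ we get $\F(B)E=sE$, and \eqref{DS} applied to $P$ gives
$\hp(E)\geq1/s$. Therefore
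\[
\|\F(B)(1-E)\|_2^2=\|\F(B)\|_2^2-\|sE\|_2^2=s-s^2\hp(E)\leq0 ,
\]
and $\F(B)=sE$. Thus $B$ is a biprojection, and $P$ is a right shift of it.

Finally, $\hp(Q)=1/s=\hp(\widetilde B)$ and $Bu=u$, so $Q$ is a right shift of
$\widetilde B$ by \eqref{dualshift}. The Fourier transform of $\hF(Q)*(Pw)$ is
$Q\F(w)=\F(w)$. Hence $w=\hF(Q)*(Pw)$.
\end{proof}

This completes the proof of Main Theorem \ref{main1}. For Main Theorem \ref{main2}
we return to Lemma \ref{kernel}.

\begin{theorem}[Hardy's uncertainty principle]\label{hardy}
Suppose $w\in L^1(\G)\cap L^2(\G)$ and $\cS(w)\cS(\F(w))=1$. If
$x\in L^1(\G)\cap L^\infty(\G)$ satisfies $|x|\leq C|w|$ and
$|\F(x)|\leq C'|\F(w)|$ with $C,C'>0$, then $x\in\mathbb{C}w$.
\end{theorem}
\begin{proof}
Let $p=\cR(|w|)$ and $q=\cR(|\F(w)|)$. The two bounds imply $x=xp$ and
$\F(x)=\F(x)q$. Hence $px^*=x^*$, and $\F(x^*)\hat R(q)=\F(x^*)$ by (F4). The same
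holds with $w$ in place of $x$. So $T_{p,\hat R(q)}$ agrees with the isometry $\F$
on $V=\operatorname{span}\{x^*,w^*\}$, and Lemma \ref{kernel} gives
\[
\dim V\leq\|T_{p,\hat R(q)}\|_{\HS}^2=\varphi(p)\hp(q)=1 .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} W.~O. Amrein and A.~M. Berthier, On support properties of
$L^p$-functions and their Fourier transforms, \emph{J. Funct. Anal.} 24 (1977),
258--267.

\bibitem{Beck} W. Beckner, Inequalities in Fourier analysis, \emph{Ann. of Math.}
102 (1975), 159--182.

\bibitem{CrKa} J. Crann and M. Kalantar, An uncertainty principle for unimodular
quantum groups, \emph{J. Math. Phys.} 55 (2014); arXiv:1404.1276.

\bibitem{DoSt} D.~L. Donoho and P.~B. Stark, Uncertainty principles and signal
recovery, \emph{SIAM J. Appl. Math.} 49 (1989), 906--931.

\bibitem{ES} M. Enock and J.-M. Schwartz, \emph{Kac Algebras and Duality of Locally
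Compact Groups}, Springer, 1992.

\bibitem{FL} R.~L. Frank and E.~H. Lieb, Entropy and the uncertainty principle,
\emph{Ann. Henri Poincar\'e} 13 (2012); arXiv:1109.1209.

\bibitem{Hirsch} I.~I. Hirschman, A note on entropy, \emph{Amer. J. Math.} 79
(1957), 152--156.

\bibitem{JLW} C. Jiang, Z. Liu and J. Wu, Noncommutative uncertainty principles,
\emph{J. Funct. Anal.} 270 (2016), 264--311; arXiv:1408.1165.

\bibitem{JLW18} C. Jiang, Z. Liu and J. Wu, Uncertainty principles for locally
compact quantum groups, \emph{J. Funct. Anal.} 274 (2018), 2399--2445.

\bibitem{Kas} P. Kasprzak, Shifts of group-like projections and contractive
idempotent functionals for locally compact quantum groups, arXiv:1804.03532.

\bibitem{KV} J. Kustermans and S. Vaes, Locally compact quantum groups,
\emph{Ann. Sci. \'Ecole Norm. Sup.} 33 (2000), 837--934.

\bibitem{KV03} J. Kustermans and S. Vaes, Locally compact quantum groups in the
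von Neumann algebraic setting, \emph{Math. Scand.} 92 (2003), 68--92.

\bibitem{LW} Z. Liu and J. Wu, Uncertainty principles for Kac algebras,
arXiv:1606.00051.

\bibitem{OzPr} M. \"Ozaydin and T. Przebinda, An entropy-based uncertainty principle
for a locally compact abelian group, \emph{J. Funct. Anal.} 215 (2004), 241--252.

\bibitem{Ru} M. Rumin, An entropic uncertainty principle for positive operator
valued measures, arXiv:1109.5889.

\bibitem{WY} J. Wu and F. Yang, Scaling Fourier inequalities for locally compact
quantum groups, arXiv:2611.19855.

\end{thebibliography}

\end{document}
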